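\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Qk}{\mathcal Q}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Hk}{\mathcal H}
\newcommand{\Sf}{{\sf S}}
\newcommand{\Frs}{\mathfrak S}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}

\begin{document}

\title[Ergodic integrals for self-similar tilings]{A short proof of the asymptotic formula for ergodic integrals of self-similar tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bufetov--Solomyak formula, which expands ergodic integrals of a self-similar tiling system in terms of finitely-additive measures. Under the substitution, the vector of tile counts in a domain obeys a linear recursion up to a boundary term. Solving this recursion produces the measures and the error estimate together, with no decomposition of the domain into supertiles. The limit theorem is deduced in a few lines more.
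\end{abstract}

\maketitle

\section{Introduction}

This paper concerns ergodic integrals for the translation action of $\R^d$ on a space of self-similar tilings. Let $\om$ be the tile-substitution, $\phi$ its expansion map, $\lam>1$ the ratio of $\phi$, and $\Sf$ the substitution matrix. Bufetov and Solomyak \cite[Theorem 4.3]{BS} proved an asymptotic formula for the integral of a cylindrical function over a Lipschitz domain of size $R$. Every eigenvalue of $\Sf$ of modulus greater than $\lam^{d-1}$ contributes a term, given by a finitely-additive measure of the domain. The remainder has order $R^{d-1}$, times a power of $\log R$ if some eigenvalue has modulus exactly $\lam^{d-1}$. Their theorem extends the one-dimensional theory of Bufetov \cite{Buf0,Buf1}. Related upper bounds are due to Adamczewski \cite{Adam}, Aliste-Prieto, Coronel and Gambaudo \cite{ACG}, Sadun \cite{Sadun} and Solomon \cite{Solomon}.

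The proof in \cite{BS} fills the domain with tiles of all orders, large ones in the middle and ever smaller ones near the boundary. The measures are first defined on tiles. The packing is then used to extend them to domains, to prove that the extension is additive, and to compare it with the number of tiles.

We leave the domain in one piece and apply the substitution to the tiling and the domain simultaneously. Let $N_\Tk(E)$ be the vector that counts the tiles of each type in a set $E$, every tile being counted with the fraction of its volume lying in $E$. Then
$$
N_{\om\Tk}(\phi E)=\Sf N_\Tk(E)+O(\mbox{number of tiles cut by $E$}).
$$
Thus the vectors $x_k=N_{\om^k\Tk}(\phi^kE)$ satisfy $x_k=\Sf x_{k-1}+O(\lam^{(d-1)k})$. Such a sequence stays close to an exact orbit $\Sf^k\Phi$. The coordinates of $\Phi$ are the finitely-additive measures of $E$, and the distance between the two sequences is the remainder in the asymptotic formula. Additivity needs no argument, because $\Phi$ is a limit of ordinary measures. The summation involved is classical; its sources, and the relation to other work on tilings, are discussed at the end of Section~\ref{sec-statement}.

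The result is Theorem~\ref{th-main}. It has the full generality of \cite{BS}: tiles may be disconnected or fractal, $\phi$ may rotate, $\Sf$ may be singular or have Jordan blocks, and the function is only integrable. Non-periodicity is not needed. In Theorem~\ref{th-limit} we deduce the limit law \cite[Theorem 6.1]{BS}. Our estimate is uniform enough to make a proof of tightness unnecessary, and nondegeneracy follows from Fubini's theorem.

\section{Preliminaries}

Our notation mostly follows \cite{BS}; see \cite{Robi} for background. Lebesgue measure is denoted by $\Lk^d$.

\subsection{Tilings and the tiling dynamical system}
Fix \emph{prototiles} $T_i=(A_i,i)$, $i=1,\ldots,m$, where each $A_i\subset\R^d$ is a nonempty compact set equal to the closure of its interior. A \emph{tile} $T$ of type $\tau(T)=i$ is a translate of $T_i$; we write $T$ also for the underlying set. A \emph{patch} is a finite family of tiles with disjoint interiors, and a \emph{tiling} is a family of tiles with disjoint interiors that covers $\R^d$. Put $a_{\min}=\min_i\Lk^d(A_i)$ and $d_{\max}=\max_i\operatorname{diam}A_i$.

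Let $\phi$ be a linear map with $|\phi x|=\lam|x|$, where $\lam>1$. A \emph{tile-substitution} $\om$ assigns to $T_j$ a patch $\om(T_j)$ whose union is $\phi A_j$. It acts on patches and tilings tile by tile, through $\om(T_j+y)=\om(T_j)+\phi y$. Let $\Sf_{ij}$ be the number of tiles of type $i$ in $\om(T_j)$. The space $X_\om$ consists of the tilings all of whose patches occur, up to translation, in some $\om^n(T_j)$. We assume throughout that $\Sf$ is primitive and that $\om$ has finite local complexity: up to translation, only finitely many patches of diameter below any given bound occur in the $\om^n(T_j)$.

We quote two basic facts.
\begin{itemize}
\item[(i)] $\Lk^d(\partial A_i)=0$ for all $i$ \cite[Prop.~1.1]{Prag}. Hence a tiling is a partition of $\R^d$ modulo null sets.
\item[(ii)] In the local topology $X_\om$ is a compact metric space, and the action $\Tk\mapsto\Tk-y$ is continuous, minimal and uniquely ergodic; see \cite{Robi} and \cite[Theorem 4.1]{LMS}.
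\end{itemize}
Let $\mu$ be the invariant probability measure. The map $\om:X_\om\to X_\om$ is continuous and satisfies $\om(\Tk-y)=\om\Tk-\phi y$. So its image is compact and translation-invariant, and the measure $\om_*\mu$ is translation-invariant. By (ii), \emph{$\om$ is onto and preserves $\mu$}.

\subsection{Domains and their boundaries}
Let $\Qk$ be the family of bounded sets $\Om\subset\R^d$ for which there is a constant $K$ such that
\begin{equation}\label{eq-cover}
\partial\Om\ \mbox{is covered by at most $Kt^{1-d}$ balls of radius $t$, for each }t\in(0,1].
\end{equation}
These sets are Lebesgue measurable, and $\Qk$ is closed under finite unions, differences and similarities. It contains every \emph{Lipschitz domain}, that is, every bounded open set whose boundary lies in a finite union $H$ of Lipschitz images of $[0,1]^{d-1}$. To see this, divide the parameter cubes into cubes of side comparable to $t$.

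\medskip

\noindent{\bf Remark.} The property of Lipschitz domains on which \cite{BS} relies (see Section 2.6 there) is that the $t$-neighborhood of $\partial\Om$ has volume $O(t)$. Every bounded set with this property belongs to $\Qk$: center the balls at a maximal $t$-separated subset of $\partial\Om$. The parameter domains, written as $\R^{d-1}$ in \cite{BS}, have to be taken bounded for this property to hold.

The definition in \cite{BS} also lets $\partial\Om\setminus H$ be a nonempty $\Hk^{d-1}$-null set. This case reduces to ours. In a cube disjoint from $H$, almost every segment parallel to an axis misses $\partial\Om$, so $1_\Om$ is a.e.\ constant there. Hence $\Om$ agrees a.e.\ with a bounded union of components of $\R^d\setminus H$, which belongs to $\Qk$. Neither the integrals nor the measures defined below are affected by Lebesgue null sets.

\medskip

For $\Om\in\Qk$ let $[\Om]$ be the family of images of $\Om$ under affine similarities of ratio at most $1$. The letter $C$ denotes constants depending only on $\om$ and $\Om$, and
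$$
\rho:=\lam^{d-1}.
$$
A tile is \emph{cut} by a set $F$ if it meets both $F$ and its complement. Let $b(\Tk,F)$ be the number of tiles of $\Tk$ cut by $F$.

\begin{lemma}\label{lem-cut}
If $\Om\in\Qk$, then $b(\Tk,\phi^kE)\le C\rho^k$ for all $\Tk\in X_\om$, $E\in[\Om]$ and $k\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq-cover} with $t=\lam^{-k}$, at most $K\rho^k$ unit balls cover $\partial(\phi^kE)$. The convex hull of a cut tile meets this boundary, so the tile lies in one of the concentric balls of radius $1+d_{\max}$. Such a ball $B$ contains at most $\Lk^d(B)/a_{\min}$ tiles.
\end{proof}

\subsection{Linear algebra}
On $\C^m$ we use the standard basis $e_1,\ldots,e_m$, the $\ell^1$-norm, and the bilinear pairing $\langle v,u\rangle=\sum_jv_ju_j$. Comparing volumes in $\om(T_j)$ shows that the positive vector $v^{(1)}=(\Lk^d(A_j))_{j\le m}$ satisfies $\Sf^tv^{(1)}=\lam^dv^{(1)}$. By the Perron--Frobenius theorem, the eigenvalues of $\Sf$ can be listed, with multiplicity, as
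$$
\theta_1=\lam^d>|\theta_2|\ge\cdots\ge|\theta_m|.
$$
Complete $v^{(1)}$ to a Jordan basis $\{v^{(i)}\}$ of $\Sf^t$ in this order, and let $\{u^{(i)}\}$ be the dual basis. Then $u^{(1)}$ is a Perron--Frobenius eigenvector of $\Sf$, and its entries are positive.

Let $\ell$ be the number of indices with $|\theta_i|>\rho$. Let $s$ be the largest size of a Jordan block whose eigenvalue has modulus $\rho$, with $s=0$ if there is none. The span of $v^{(1)},\ldots,v^{(\ell)}$ is the \emph{rapidly expanding subspace} $E^{++}$ of \cite{BS}, and
$$
Px=\sum_{i=1}^\ell\langle v^{(i)},x\rangle\,u^{(i)}
$$
is the spectral projection of $\Sf$ for the eigenvalues of modulus greater than $\rho$. Negative powers of $\Sf$ are taken on the range of $P$, and those of $\Sf^t$ on $E^{++}$. The Jordan form gives
\begin{equation}\label{eq-sums}
\sum_{j=0}^\infty\rho^j\|\Sf^{-j}P\|<\infty,\qquad
\sum_{j=0}^n\rho^{-j}\|\Sf^j(I-P)\|\le C(n+1)^s.
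\end{equation}
Indeed, a block of modulus $\rho$ contributes $O((j+1)^{s-1})$ to the $j$-th term of the second sum, and all other contributions to either sum decay exponentially in $j$.

\section{Finitely-additive measures on Lipschitz domains}

For a tiling or patch $\Tk$ and a bounded measurable set $E$, define
$$
N_\Tk(E)=\sum_{T\in\Tk}\frac{\Lk^d(T\cap E)}{\Lk^d(T)}\,e_{\tau(T)}\in\R^m.
$$
This is additive in $E$, and
\begin{equation}\label{eq-volume}
\langle v^{(1)},N_\Tk(E)\rangle=\Lk^d(E),\qquad \|N_\Tk(E)\|\le\Lk^d(E)/a_{\min}.
\end{equation}

\begin{lemma}\label{lem-step}
$\|N_{\om\Tk}(\phi E)-\Sf N_\Tk(E)\|\le\|\Sf\|\,b(\Tk,E)$.
\end{lemma}

\begin{proof}
A tile $T\in\Tk$ of type $j$ contributes to the two terms the vectors
$$
N_{\om(T)}(\phi E)\qquad\mbox{and}\qquad\frac{\Lk^d(T\cap E)}{\Lk^d(T)}\,\Sf e_j.
$$
Both equal $\Sf e_j$ if $T\subset E$, and both vanish if $T\cap E=\emptyset$. If $T$ is cut, both lie coordinatewise between $0$ and $\Sf e_j$, so their difference has norm at most $\|\Sf\|$.
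\end{proof}

The next lemma is the core of the paper.

\begin{lemma}\label{lem-main}
Let $\Om\in\Qk$. The limit
\begin{equation}\label{eq-Phi}
\Phi_\Tk(E):=\lim_{n\to\infty}\Sf^{-n}PN_{\om^n\Tk}(\phi^nE)
\end{equation}
exists uniformly in $\Tk\in X_\om$ and $E\in[\Om]$. For all such $\Tk,E$ and all $n\ge0$ we have $\|\Phi_\Tk(E)\|\le C$ and
\begin{equation}\label{eq-shadow}
\|N_{\om^n\Tk}(\phi^nE)-\Sf^n\Phi_\Tk(E)\|\le C\rho^n(n+1)^s.
\end{equation}
\end{lemma}

\begin{proof}
Put $x_k=N_{\om^k\Tk}(\phi^kE)$, $\delta_0=x_0$, and $\delta_k=x_k-\Sf x_{k-1}$ for $k\ge1$. By \eqref{eq-volume} and Lemmas~\ref{lem-step} and~\ref{lem-cut},
$$
x_n=\sum_{k=0}^n\Sf^{n-k}\delta_k,\qquad\mbox{with}\quad\|\delta_k\|\le C\rho^k.
$$
Thus $\Sf^{-n}Px_n$ is the $n$-th partial sum of the series $\sum_{k\ge0}\Sf^{-k}P\delta_k$. By \eqref{eq-sums}, this series converges uniformly and its sum $\Phi_\Tk(E)$ is bounded. Subtracting, we get
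$$
x_n-\Sf^n\Phi_\Tk(E)=\sum_{k=0}^n\Sf^{n-k}(I-P)\delta_k-\sum_{k>n}\Sf^{n-k}P\delta_k.
$$
The norm of the right-hand side is at most
$$
C\rho^n\Bigl(\sum_{j=0}^n\rho^{-j}\|\Sf^j(I-P)\|+\sum_{j=1}^\infty\rho^j\|\Sf^{-j}P\|\Bigr),
$$
and \eqref{eq-sums} gives \eqref{eq-shadow}.
\end{proof}

As a limit of additive set functions, $\Phi_\Tk$ is finitely additive on $\Qk$. It is also immediate from \eqref{eq-Phi} that
\begin{equation}\label{eq-cocycle}
\Phi_{\Tk-y}(E)=\Phi_\Tk(E+y),\qquad\Phi_{\om\Tk}(\phi E)=\Sf\,\Phi_\Tk(E).
\end{equation}

\begin{defi}
For $v\in E^{++}$ and $E\in\Qk$ let $\Phi^+_{v,\Tk}(E)=\langle v,\Phi_\Tk(E)\rangle$. For $i\le\ell$ write $\Phi^+_{i,\Tk}=\Phi^+_{v^{(i)},\Tk}$.
\end{defi}

Explicitly,
\begin{equation}\label{eq-scalar}
\Phi^+_{v,\Tk}(E)=\lim_{k\to\infty}\bigl\langle(\Sf^t)^{-k}v,\,N_{\om^k\Tk}(\phi^kE)\bigr\rangle.
\end{equation}
In particular $\Phi^+_{1,\Tk}=\Lk^d$, by \eqref{eq-volume}. For $E\in[\Om]$, Lemma~\ref{lem-main} and \eqref{eq-cocycle} give
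\begin{equation}\label{eq-growth}
|\Phi^+_{v,\om^n\Tk}(\phi^nE)|=|\langle(\Sf^t)^nv,\Phi_\Tk(E)\rangle|\le C\|(\Sf^t)^nv\|.
\end{equation}

\medskip

\noindent{\bf Remark.} These are exactly the measures of \cite[Section 3]{BS}. There, a tile of type $j$ in the $k$-th subdivision $\phi^{-k}\om^k\Tk$ has weight $((\Sf^t)^{-k}v)_j$, and the measure of $E$ is the limit of the total weight of the tiles contained in $E$. This total differs from the $k$-th term of \eqref{eq-scalar} only through cut tiles. By Lemma~\ref{lem-cut} the difference is at most $C\rho^k\|(\Sf^t)^{-k}v\|$, which tends to zero.

\section{Cylindrical functions and statement of the main theorem}\label{sec-statement}

\begin{defi}
A function $f$ on $X_\om$ is \emph{cylindrical} if there are Borel functions $\psi_j\in L^1(A_j)$, $j\le m$, such that $f(\Tk)=\psi_j(x)$ whenever $T_j-x\in\Tk$ and $x$ is interior to $A_j$.
\end{defi}

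The values of $f$ on tilings whose origin lies on a tile boundary play no role. These tilings form a Lebesgue null set in each orbit, and hence a $\mu$-null set by Fubini's theorem. We write $\|f\|_1$ for the norm in $L^1(\mu)$ and set, for $i\le\ell$,
$$
m_{\Phi^-_i}(f)=\sum_{j=1}^mu^{(i)}_j\int_{A_j}\psi_j(x)\,dx.
$$
This formula is the definition given in \cite[Section 4]{BS}, where it is interpreted as an integral against the product of $\Lk^d$ and a finitely-additive measure $\Phi_i^-$ on transversals.

\begin{theorem}[{Bufetov and Solomyak \cite[Theorem 4.3]{BS}}]\label{th-main}
Let $\om$ be a primitive self-similar tile-substitution of finite local complexity. Let $\Om$ be a Lipschitz domain, or any set in $\Qk$, and put $\Om_R=R\Om$. There is $C=C(\om,\Om)$ such that
\begin{multline*}
\Bigl|\int_{\Om_R}f(\Tk-y)\,dy-\Lk^d(\Om_R)\int_{X_\om}f\,d\mu-\sum_{i=2}^\ell\Phi^+_{i,\Tk}(\Om_R)\,m_{\Phi^-_i}(f)\Bigr|\\
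\le CR^{d-1}(\log R)^s\|f\|_1
\end{multline*}
for every cylindrical $f$, every $\Tk\in X_\om$ and every $R\ge2$.
\end{theorem}

\noindent{\bf Remarks.}
1. The two series in \eqref{eq-sums} also govern the estimates of \cite{BS}; the simplification lies in how they are reached. We do not need the hierarchy of supertiles, the ring of sets it generates, the packing of the domain, or a separate proof of additivity. The description of $\mu$ by tile frequencies, an input in \cite{BS}, is obtained here in the course of the proof.

2. Packings by supertiles are also used in \cite{ACG,Sadun,Solomon} and in later work such as \cite[Lemma 7.3]{SolTre}. It was already known that such packings do not require $\om$ to be invertible \cite{Solomon,SolTre}. Schmieding and Trevi\~no \cite{SchTre} obtain deviation expansions for self-affine Delone sets from the action of the inflation on cohomology. Their setting is wider, but their test functions are smooth along orbits and the proof uses pattern-equivariant cohomology.

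3. The ideas behind Lemma~\ref{lem-main} are familiar elsewhere. The limit \eqref{eq-Phi} is Tate's telescoping construction of canonical heights; see \cite{CS}, and \cite{KS} for Jordan blocks. Summing one spectral part over the past and the other over the future is the usual proof of shadowing for a linear map. For interval exchanges, related devices are the correction operators used in \cite{FU} to expand Birkhoff integrals, and the shadowing argument of \cite[Section 5]{BT}. When $d=1$, fractional counting amounts to linear interpolation of Birkhoff sums, as in the limit shapes of Marmi, Moussa and Yoccoz \cite[Section 3.4]{MMY}. What we add is the observation that Lemma~\ref{lem-step} makes this summation apply directly to a domain in $\R^d$.

\section{Proof of Theorem~\ref{th-main}}

Let $w=(\int_{A_j}\psi_j)_{j\le m}$ and $M=\sum_j\int_{A_j}|\psi_j|$, so that $\|w\|\le M$ and $m_{\Phi_i^-}(f)=\langle w,u^{(i)}\rangle$. Inside a tile of type $j$, the function $y\mapsto f(\Tk-y)$ is a translate of $\psi_j$. Hence, for a bounded measurable set $F$,
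$$
\int_Ff(\Tk-y)\,dy-\langle w,N_\Tk(F)\rangle
=\sum_{T\in\Tk}\int_Tf(\Tk-y)\Bigl(1_F(y)-\frac{\Lk^d(T\cap F)}{\Lk^d(T)}\Bigr)dy.
$$
Only cut tiles contribute, so this is at most $Mb(\Tk,F)$ in modulus. Also, for $F\in\Qk$ the vector $\Phi_\Tk(F)$ is fixed by $P$, whence
$$
\langle w,\Phi_\Tk(F)\rangle=\sum_{i=1}^\ell\Phi^+_{i,\Tk}(F)\,m_{\Phi^-_i}(f).
$$
Apply these two facts to the tiling $\om^n\Tk$ and the set $F=\phi^nE$, where $E\in[\Om]$. Since $\Phi_{\om^n\Tk}(\phi^nE)=\Sf^n\Phi_\Tk(E)$, Lemma~\ref{lem-cut} and \eqref{eq-shadow} yield
\begin{equation}\label{eq-expansion}
\Bigl|\int_{\phi^nE}f(\om^n\Tk-y)\,dy-\sum_{i=1}^\ell\Phi^+_{i,\om^n\Tk}(\phi^nE)\,m_{\Phi^-_i}(f)\Bigr|\le CM\rho^n(n+1)^s.
\end{equation}
Here $\om^n\Tk$ can be any tiling in $X_\om$, because $\om$ is onto.

Next we identify the first term and bound $M$. Take for $\Om=E$ a unit cube, and divide \eqref{eq-expansion} by $\lam^{dn}$. By \eqref{eq-growth} the terms with $i\ge2$ tend to zero, so the averages of $f(\Tk-y)$ over $y\in\phi^nE$ converge to $m_{\Phi_1^-}(f)$ uniformly on $X_\om$. Integrate these averages against the invariant measure $\mu$, first with $|f|$ in place of $f$ and then with $f$ itself. By the theorems of Tonelli and Fubini,
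\begin{equation}\label{eq-mean}
\|f\|_1=m_{\Phi^-_1}(|f|)\ge M\min_ju^{(1)}_j,\qquad\int_{X_\om}f\,d\mu=m_{\Phi^-_1}(f).
\end{equation}

Now return to the given $\Om$. For $R\ge2$ choose $n$ with $\lam^{n-1}<R\le\lam^n$, and put $E=\phi^{-n}\Om_R\in[\Om]$. Then $\rho^n(n+1)^s\le CR^{d-1}(\log R)^s$. In view of \eqref{eq-mean} and $\Phi^+_{1,\Tk}=\Lk^d$, inequality \eqref{eq-expansion} is the assertion of the theorem. \qed

\section{The limit law}

Let $Q_r=[-r/2,r/2]^d$. For a real cylindrical function $f$, the formula
$$
\Frs_n[f,\Tk](r)=\int_{\phi^nQ_r}f(\Tk-y)\,dy,\qquad0\le r\le1,
$$
defines a random element of $C[0,1]$ on $(X_\om,\mu)$. The next theorem contains \cite[Theorem 6.1]{BS}, where $f$ is bounded, the tiles are polyhedral, and $\phi$ is a pure dilation, so that $\phi^nQ_r=Q_{r\lam^n}$.

\begin{theorem}\label{th-limit}
Let $\om$ be as in Theorem~\ref{th-main}, with all $A_j\in\Qk$. Suppose that $\theta_2$ is real, $\theta_2>\lam^{d-1}$, and $|\theta_i|<\theta_2$ for $i\ge3$. Choose $v^{(2)}$ real, and put
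$$
\beta(f)=m_{\Phi^-_2}(f),\qquad Y_\Tk(r)=\Phi^+_{2,\Tk}(Q_r).
$$
Then the law $\nu$ of $Y_\Tk$ is a compactly supported measure on $C[0,1]$, and for no $r\in(0,1]$ is $Y_\Tk(r)$ almost surely constant. If $f$ is a real cylindrical function with $\int f\,d\mu=0$ and $\beta(f)\ne0$, then $\Frs_n[f,\Tk]/(\beta(f)\theta_2^n)$ converges in distribution to $\nu$.
\end{theorem}

The functional $\beta$ is real, since $u^{(2)}$ is real. It is continuous, since $|\beta(f)|\le C\|f\|_1$ by \eqref{eq-mean}.

\medskip

\noindent{\em Proof.} Write $\theta=\theta_2$ and $v=v^{(2)}$. Let $h_{k,\Tk}(y)=(\lam^d/\theta)^kv_j/\Lk^d(A_j)$ when $\phi^ky$ is interior to a tile of type $j$ in $\om^k\Tk$, and let $h_{k,\Tk}(y)=0$ otherwise. For each $k$ this is a bounded Borel function of $(\Tk,y)$. Formula \eqref{eq-scalar} becomes
\begin{equation}\label{eq-density}
\Phi^+_{2,\Tk}(E)=\lim_{k\to\infty}\int_Eh_{k,\Tk}(y)\,dy.
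\end{equation}
By Lemma~\ref{lem-main}, for any fixed $\Om\in\Qk$ the convergence is uniform in $\Tk$ and $E\in[\Om]$.

\subsection{Compactness and convergence}
For fixed $k$, the functions $r\mapsto\int_{Q_r}h_{k,\Tk}$, $\Tk\in X_\om$, vanish at $0$ and have a common Lipschitz constant. So they form a totally bounded subset of $C[0,1]$. They converge to $Y_\Tk$ uniformly in $\Tk$ and $r$. Hence $\{Y_\Tk:\Tk\in X_\om\}$ is also a totally bounded subset of $C[0,1]$, and $\nu$ has compact support.

Use \eqref{eq-expansion} with $\Om=Q_1$ and $E=Q_r$. The term $i=1$ vanishes, and the term $i=2$ equals $\beta(f)\theta^nY_\Tk(r)$ by \eqref{eq-cocycle}. The error is $o(\theta^n)$, and so are the other terms, by \eqref{eq-growth}. Therefore
$$
\sup_{\Tk\in X_\om}\ \sup_{0\le r\le1}\Bigl|\frac{\Frs_n[f,\om^n\Tk](r)}{\beta(f)\theta^n}-Y_\Tk(r)\Bigr|\longrightarrow0.
$$
Since $\om$ preserves $\mu$, the random functions $\Frs_n[f,\om^n\Tk]$ and $\Frs_n[f,\Tk]$ have the same law. This proves convergence in distribution.

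\subsection{Nondegeneracy}
Suppose that $Y_\Tk(r)=c$ almost surely for some $r\in(0,1]$, and let $D_n=\phi^{-n}Q_r$. By \eqref{eq-cocycle},
$$
\Phi^+_{2,\Tk}(D_n+x)=\theta^{-n}Y_{\om^n(\Tk-x)}(r).
$$
By the invariance of $\mu$ and Fubini's theorem, we can fix $\Tk$ such that this equals $c\theta^{-n}$ for all $n\ge0$ and almost every $x\in\R^d$. All types occur in $\Tk$, because $\om$ is onto and $\Sf$ is primitive. Choose a tile $A\in\Tk$ of a type $j$ with $v_j\ne0$. Then $N_{\om^k\Tk}(\phi^kA)=\Sf^ke_j$, so $\Phi^+_{2,\Tk}(A)=v_j$.

The convergence in \eqref{eq-density} is uniform over translates of $A$, and over translates of $D_n$. It follows that $y\mapsto\Phi^+_{2,\Tk}(A+y)$ is continuous, and that
$$
\int_{D_n}\Phi^+_{2,\Tk}(A+y)\,dy=\int_A\Phi^+_{2,\Tk}(D_n+x)\,dx=c\,\theta^{-n}\Lk^d(A),
$$
both integrals being the limit of $\int_{D_n}\int_Ah_{k,\Tk}(x+y)\,dx\,dy$ as $k\to\infty$. Divide by $\Lk^d(D_n)=r^d\lam^{-dn}$ and let $n\to\infty$. The cubes $D_n$ shrink to the origin, so
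$$
c\,r^{-d}\Lk^d(A)\,(\lam^d/\theta)^n\longrightarrow v_j\ne0.
$$
But $\lam^d>\theta$, so this sequence is either identically zero or unbounded. This contradiction finishes the proof. \qed

\end{document}
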